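\documentclass[12pt,a4paper]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\upp}{\operatorname{up}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}

\title{Normal subgroups of elementary groups over noncommutative rings: Noetherian rings, amenable group rings and algebras without free subalgebras}
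\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent
Let $n\geq 4$ and let $R$ be a ring none of whose prime factor rings contains both a free left ideal and a free right ideal of rank two. We prove that every normal subgroup $H$ of $\E_n(R)$ satisfies $\E_n(R,I^2)\subseteq H\subseteq \C_n(R,I)$ for some ideal $I$. This applies to all one-sided Noetherian rings, all group rings of amenable groups over commutative rings, and all algebras without noncommutative free subalgebras. The proof rests on a reduction theorem for Steinberg groups that holds over every ring. For Noetherian rings we also show that $\K_2(n,R)$ is locally nilpotent.
\end{abstract}

\section{Introduction}
The description of the normal subgroups of linear groups over general rings goes back to H.\ Bass \cite{bass}. His \emph{Sandwich Classification Theorem} says that, if $n\geq3$ exceeds the stable rank of $R$, then every subgroup $H$ of $\GL_n(R)$ normalised by $\E_n(R)$ satisfies
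\[\E_n(R,I)\subseteq H\subseteq \C_n(R,I)\]
for some ideal $I$. Much of the later work aimed at removing the dependence of $n$ on $R$. This was achieved for commutative and almost commutative rings \cite{wilson,golubchik73,vaserstein}, Banach algebras \cite{vaserstein_ban}, exchange rings \cite{preusser_ex} and some other classes; see \cite{vavilov-stepanov} for a survey. I.\ Golubchik \cite{golubchik95} proved the theorem for weakly Noetherian algebras over an infinite field. A.\ Stepanov \cite{stepanov} derived it from conditions of linear dependence in $R$, and compared the normal structures of $\GL_n(R)$, $\E_n(R)$ and the Steinberg group. Some hypothesis on $R$ is needed, by the examples of V.\ Gerasimov \cite{gerasimov}.

The starting point of the present paper is the work of R.\ Preusser \cite{preusser} on the reverse decomposition of unipotents. There, linear relations between the entries of a matrix $\sigma$ are converted into expressions of elementary transvections as products of conjugates of $\sigma^{\pm1}$, and the relations are found separately for each of several classes of rings. The final section of \cite{preusser} raises the problem of what can be extracted from $\sigma$ over other rings, even when $\sigma\in\E_n(R)$.

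We treat normal subgroups of $\E_n(R)$ under one weak hypothesis, which involves no centre, ground field or dimension. Call a ring $R$ \emph{paradoxical} if $R\oplus R$ embeds in $R$ both as a left module and as a right module. For example, a domain is paradoxical if and only if it satisfies neither Ore condition.

\begin{theorem}\label{thmmain}
Suppose that $n\geq 4$ and that no prime factor ring of $R$ is paradoxical. Let $H$ be a normal subgroup of $\E_n(R)$ and $I$ the ideal generated by the nondiagonal entries of the elements of $H$. Then
\[\E_n(R,I^2)\subseteq H\subseteq \C_n(R,I).\]
The hypothesis on $R$ holds in each of the following cases.
\begin{enumerate}[(i)]
\itemsep0pt
\item $R$ is left Noetherian, right Noetherian or a PI ring.
\item $R$ is an algebra over a field and has no free subalgebra of rank two. This includes algebras of subexponential growth and algebraic algebras.
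\item $R$ is a group ring $A[\Gamma]$ with $A$ commutative, or a crossed product $A*\Gamma$ with $A$ left Noetherian, where $\Gamma$ is an amenable group.
\end{enumerate}
\end{theorem}

In particular, for all these rings the maximal normal subgroups of $\E_n(R)$ correspond bijectively to the maximal ideals of $R$. For Noetherian rings we can also say what lies between the two bounds.

\begin{theorem}\label{thmnoeth}
Suppose that $n\geq4$ and that $R$ is left and right Noetherian. Then $\K_2(n,R)$ is locally nilpotent, and for every ideal $I$ the group $(\E_n(R)\cap\C_n(R,I))/\E_n(R,I^2)$ has a locally nilpotent commutator subgroup. A nontrivial quotient $\E_n(R)/H$ is free of nontrivial abelian normal subgroups if and only if $H=\E_n(R)\cap\C_n(R,I)$ for a semiprime ideal $I$.
\end{theorem}

Theorem \ref{thmmain} falls short of the classical statement in three respects: it has $I^2$ in place of $I$, it concerns subgroups of $\E_n(R)$ (or of its normaliser, see Corollary \ref{cormain}), and it requires $n\geq 4$. Thus it adds nothing for rings where the classical statement is known, such as PI rings and Noetherian algebras over infinite fields. To our knowledge, however, no sandwich theorem was available for arbitrary Noetherian rings, for group rings of arbitrary solvable groups, or for arbitrary algebras of polynomial growth.

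The difficulty is the following. Let $J$ be the largest ideal with $\E_n(R,J)\subseteq H$. One may well find linear relations over $R/J$, but they need not lift to $R$. The usual remedy is the standard commutator formula or a weak form of it (see \cite{stepanov,petechuk}), which is not known for our rings. We use instead that $\E_n(R)/H$ is a quotient of the Steinberg group $\St_n(R/J)$. The price is that all computations must be done in the Steinberg group without knowing whether $\K_2(n,R/J)$ is central. They lead to Theorem \ref{thmred}, valid for every ring and every $n\geq3$: if $I^2\not\subseteq J$, then this failure is already visible over a uniformly strongly prime factor ring. Such a ring is either paradoxical or one-sided Goldie, and the second case can be handled directly.

Sections 2 and 3 contain notation and basic facts on Steinberg groups. In Section 4 we prove the reduction theorem, and in Section 5 we treat prime Goldie rings. Theorem \ref{thmmain} is proved in Sections 6 and 7, and Theorem \ref{thmnoeth} in Section 8. Section 9 collects open problems.

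\section{Notation}
Rings are associative with $1\neq0$, and ideals are two-sided unless stated otherwise. We write $(a)$ for the ideal generated by $a$ and $\Rad(R)$ for the Jacobson radical. In a group, ${}^gh:=ghg^{-1}$ and $[g,h]:=ghg^{-1}h^{-1}$. Longer commutators are left-normed.

Throughout, $R$ is a ring and $n\geq3$. The identity matrix is $e$, the matrix units are $e^{ij}$, and the standard columns are $e_1,\dots,e_n$. The letter $v$ is used for columns and $w$ for rows of length $n$, and $\supp(w):=\{i\mid w_i\neq0\}$. We will use that for rectangular matrices $\alpha,\beta$ of suitable sizes,
\begin{equation}\label{eqjac}
e+\alpha\beta\text{ is invertible}~\Leftrightarrow~e+\beta\alpha\text{ is invertible}.
\end{equation}

\section{The elementary group and the Steinberg group}
The group $\E_n(R)$ is generated by the matrices $t_{ij}(a):=e+ae^{ij}$, where $i\neq j$ and $a\in R$. Its centraliser in $\GL_n(R)$ consists of the \emph{central scalar matrices} $\lambda e$, where $\lambda$ is a central unit. For an ideal $I$, the group $\E_n(R,I)$ is the normal closure in $\E_n(R)$ of the $t_{ij}(a)$ with $a\in I$. The groups $\GL_n(R,I)$ and $\C_n(R,I)$ consist of the invertible matrices that become, modulo $I$, the identity and a central scalar matrix, respectively.

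\begin{definition}
The \emph{Steinberg group} $G=\St_n(R)$ has generators $x_{ij}(a)$, where $i\neq j$ and $a\in R$, and relations
\begin{align*}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\tag{R1}\\
[x_{ij}(a),x_{kl}(b)]&=1\quad(j\neq k,~i\neq l),\tag{R2}\\
[x_{ij}(a),x_{jk}(b)]&=x_{ik}(ab)\quad(i\neq k).\tag{R3}
\end{align*}
The image of $g\in G$ under the homomorphism $x_{ij}(a)\mapsto t_{ij}(a)$ is denoted by $\bar g$ and called the \emph{matrix of $g$}. The kernel of this homomorphism is $\K_2(n,R)$. We denote by $Z$ the intersection of $\K_2(n,R)$ with the centre of $G$.
\end{definition}

For an ideal $A$ let $G(A)$ be the normal closure of the $x_{ij}(a)$ with $a\in A$. The presentation shows that $G/G(A)=\St_n(R/A)$.

\begin{definition}
Let $N$ be a normal subgroup of $G$. Its \emph{lower level} is $\low(N):=\{a\in R\mid x_{12}(a)\in N\}$. Its \emph{upper level} $\upp(N)$ is the ideal generated by the nondiagonal entries of the matrices $\bar g$ with $g\in N$.
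\end{definition}

By (R3), if $x_{ij}(a)\in N$ for one pair $i\neq j$, then $G((a))\subseteq N$. Hence $\low(N)$ is an ideal and $G(\low(N))\subseteq N$. Conjugation by signed permutation matrices shows that $\upp(N)$ is generated by the entries $\bar g_{21}$ alone. Modulo $\upp(N)$, the matrices $\bar g$ and $[\bar g,t_{ij}(a)]$ are all diagonal. It follows that
\begin{equation}\label{equpper}
\bar g\in\C_n(R,\upp(N))\quad\text{for all }g\in N.
\end{equation}
The image of $N$ in $\St_n(R/A)$ has lower level $\low(NG(A))/A$ and upper level $(\upp(N)+A)/A$.

The rule $x_{ij}(a)\mapsto x_{ji}(-a)$ defines an isomorphism $\St_n(R)\to\St_n(R^{op})$ which covers the inverse transpose and preserves both levels. We use it to exchange left and right.

\begin{definition}
For $1\leq l\leq n$ set
\[L_l:=\langle x_{ij}(a)\mid i,j\neq l\rangle,\qquad P_l:=\langle x_{ij}(a)\mid j\neq l\rangle.\]
If $w_l=0$ and $v_l=0$, set $x_{l*}(w):=\prod_{j\neq l}x_{lj}(w_j)$ and $x_{*l}(v):=\prod_{i\neq l}x_{il}(v_i)$. Let $T$ be the group of all $h\in G$ such that $\bar h$ is a diagonal matrix $\operatorname{diag}(d_1,\dots,d_n)$ and ${}^hx_{ij}(a)=x_{ij}(d_iad_j^{-1})$ for all $i,j,a$.
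\end{definition}

The maps $x_{l*}$ and $x_{*l}$ are additive. Checking on generators gives
\begin{equation}\label{eqlevi}
{}^hx_{l*}(w)=x_{l*}(w\bar h^{-1}),\qquad{}^hx_{*l}(v)=x_{*l}(\bar hv)\qquad(h\in L_l).
\end{equation}
Thus every element of $P_l$ has the form $x_{l*}(w)h$ with $h\in L_l$, and its matrix fixes $e_l$. The group $T$ contains $Z$ and normalises $L_l$ and $P_l$. An element of $T$ with a central scalar matrix is central in $G$.

The next two lemmas are standard. We include proofs because $R$ is arbitrary.

\begin{lemma}\label{lemlevi}
If $h\in L_l$ and $\bar h$ is diagonal, then $h\in T$. Moreover, $P_l\cap\K_2(n,R)\subseteq Z$.
\end{lemma}
\begin{proof}
By \eqref{eqlevi}, $h$ acts in the required way on the $x_{il}(a)$ and $x_{lj}(a)$, hence also on $x_{ij}(a)=[x_{il}(a),x_{lj}(1)]$. If $x_{l*}(w)h\in P_l$ has matrix $e$, then $w=0$ and $\bar h=e$, so $h$ is central.
\end{proof}

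\begin{lemma}\label{lemrel}
Let $A$ and $B$ be ideals.
\begin{enumerate}[(i)]
\itemsep0pt
\item If $AB=BA=0$, then $[G(A),G(B^2)]=1$.
\item $G(B^2)\subseteq\langle x_{ij}(b)\mid i\neq j,~b\in B\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that for any ideal $A$ the group $G(A)$ is generated by the elements $f={}^hx_{ij}(a)$ with $a\in A$, $l\notin\{i,j\}$ and $h\in L_l$. Note that $f\in L_l$ and $\bar f\equiv e\bmod A$. Let $y=x_{pq}(r)$. If $l\notin\{p,q\}$, then ${}^yf$ is again such an element. Otherwise, by \eqref{eqlevi}, $[y,f]$ equals $x_{l*}(w)$ or $x_{*l}(v)$ with entries in $A$. Hence the elements $f$ generate a normal subgroup, which proves the claim.

(i) By \eqref{eqlevi}, $f$ commutes with $x_{pl}(b)$ and $x_{lq}(b)$ for $b\in B$. By (R3) it commutes with all $x_{pq}(b)$ with $b\in B^2$. The centraliser of $G(A)$ is normal, so it contains $G(B^2)$.

(ii) Apply the claim to $B^2$ and use ${}^hx_{ij}(bb')=[x_{*l}(\bar he_ib),x_{l*}(b'e_j^t\bar h^{-1})]$.
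\end{proof}

\section{The key results}
In this section $R$ is an arbitrary ring. Set
\[U^+:=\langle x_{ij}(a)\mid i<j\rangle,\qquad U^-:=\langle x_{ij}(a)\mid i>j\rangle,\qquad\Omega:=U^-TU^+.\]
We call $\Omega$ the \emph{big cell}. Note that $U^+\subseteq P_1$ and $U^-\subseteq P_n$.

\subsection{Extraction from the big cell}
In the next proof we take commutators on both sides of a congruence modulo $N$, in the manner of the simultaneous reduction of \cite[Section 4]{preusser}.

\begin{lemma}\label{lemextr}
Let $N$ be a normal subgroup of $G$ with $\low(N)=0$.
\begin{enumerate}[(i)]
\itemsep0pt
\item Every element of $N\cap TP_l$ is central in $G$. In particular, every element of $N\cap ZP_l$ has matrix $e$.
\item Every element of $N\cap\Omega$ is central in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For distinct $j,k,l$ we have
\begin{equation}\label{eqrow}
[x_{l*}(w),x_{jk}(1)]=x_{lk}(w_j).
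\end{equation}
Hence $x_{l*}(w)\in N$ implies $w=0$. Let $g=x_{l*}(w)h\in N$ with $h\in TL_l$, and set $d:=\bar h_{ll}$. For every row $w'$ with $w'_l=0$,
\[[g,x_{l*}(w')]=x_{l*}(dw'\bar h^{-1}-w')\in N,\]
so $dw'=w'\bar h$. Taking $w'=ae_j^t$ shows that $\bar h=de$ and that $d$ is central. By Lemma \ref{lemlevi}, $h\in T$, so $h$ is central. Now \eqref{eqrow} gives $w=0$. The last assertion holds because a scalar matrix fixing $e_l$ equals $e$.

(ii) Let $g=ub\in N$ with $u\in U^-$ and $b\in TU^+$. As $u\equiv b^{-1}\bmod N$, the element
\[y:={}^ux_{12}(1)\cdot{}^{b^{-1}}x_{12}(-1)\]
lies in $N$. The first factor lies in $P_n$, and the second has the form $x_{1*}(w)$. Hence $y=p\,x_{1n}(c)$ with $p\in P_n$ and $c\in R$. Modulo $N$ we obtain
\[x_{12}(-c)=[x_{1n}(-c),x_{n2}(1)]\equiv[p,x_{n2}(1)]=x_{n*}(w')\]
for some $w'$. Thus $x_{12}(c)x_{n*}(w')\in N\cap P_n$, and (i) gives $c=0$. Therefore $y\in N\cap P_n$, and so $\bar y=e$.

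This means that $\bar b\bar u$ commutes with $t_{12}(1)$. Hence $\bar b\bar ue_1\in e_1R$, and so $\bar ue_1\in e_1R$. Write $u=x_{*1}(v)u'$ with $u'\in L_1$. Then $\bar ue_1=e_1+v$, which forces $v=0$. Consequently $bu\in N\cap TP_1$. By (i), $bu$ is central, and hence so is its conjugate $g$.
\end{proof}

\subsection{Conjugation inside the big cell}
We now follow a root element through a given word, one letter at a time. The next lemma adapts the usual proof of the Gauss decomposition in Steinberg groups (cf.\ \cite{stein}). For $1\leq k<n$ set $M_k:=\langle x_{k,k+1}(a),x_{k+1,k}(a)\mid a\in R\rangle$, and let $\sigma^{(k)}$ denote the upper left $k\times k$ corner of a matrix $\sigma$.

\begin{lemma}\label{lemcell}
If $g\in M_k\Omega M_k$ and $\bar g^{(k)}$ is invertible, then $g\in\Omega$.
\end{lemma}
\begin{proof}
Let $U_k^\pm$ be generated by those generators $x_{ij}(a)$ of $U^\pm$ for which $\{i,j\}\neq\{k,k+1\}$. By (R2) and (R3), $M_k$ normalises $U_k^\pm$. Also $T$ normalises $M_k$. Hence $g=u^-mhu^+$ with $u^\pm\in U_k^\pm$, $m\in M_k$ and $h\in T$. By triangularity,
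\[\bar g^{(k)}=(\bar u^-)^{(k)}\,\bar m^{(k)}\,(\bar h\bar u^+)^{(k)},\]
so $\bar m_{kk}$ is invertible. We can therefore write $m=x_{k+1,k}(a)m'x_{k,k+1}(b)$, where $m'\in M_k$ has a diagonal matrix. Since $M_k\subseteq L_l$ for $l\notin\{k,k+1\}$, Lemma \ref{lemlevi} gives $m'\in T$. Thus $g\in\Omega$.
\end{proof}

\begin{definition}
Let $S\subseteq R$. An element $t\in R$ is \emph{$S$-small} if $1+ts$ is invertible for all $s\in S$.
\end{definition}

Such elements play the role of the elements of small norm in the treatment of Banach algebras in \cite{vaserstein_ban} and \cite[Section 7]{preusser}.

\begin{lemma}\label{lemtrack}
For every $g\in G$ there is a finite set $S_0\subseteq R$ such that $[g,x_{12}(t)]\in\Omega$ for all $S_0$-small $t$.
\end{lemma}
\begin{proof}
Write $g=y_m\cdots y_1$ with $y_r\in M_{k_r}$, and set $g_r:=y_r\cdots y_1$. Let $S_0$ consist of the elements
\[s_r:=\sum_{i\leq k_r}(\bar g_r^{-1})_{2i}(\bar g_r)_{i1}\qquad(1\leq r\leq m).\]
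The matrix of ${}^{g_r}x_{12}(t)$ is $e+(\bar g_re_1)t(e_2^t\bar g_r^{-1})$. By \eqref{eqjac}, its upper left $k_r\times k_r$ corner is invertible if $1+ts_r$ is. Lemma \ref{lemcell} and induction on $r$ give ${}^gx_{12}(t)\in\Omega$. Finally, $\Omega x_{12}(-t)=\Omega$.
\end{proof}

\begin{proposition}\label{propkey}
Let $N$ be a normal subgroup of $G$ with $\low(N)=0$, and let $g\in N$. Then there is a finite set $S\subseteq R$ such that $\bar g_{21}t=t\bar g_{21}=0$ for all $S$-small $t$. In particular,
\[\upp(N)\Rad(R)=\Rad(R)\upp(N)=0.\]
\end{proposition}
\begin{proof}
Set $v:=\bar ge_1$ and $w:=e_2^t\bar g^{-1}$, and take $S_0$ from Lemma \ref{lemtrack}. If $t$ is $S_0$-small, then $[g,x_{12}(t)]$ is central by Lemma \ref{lemextr}(ii). Hence $e+vtw=\lambda_t\,t_{12}(t)$ for a central unit $\lambda_t$. In particular,
\begin{equation}\label{eqent}
v_itw_i=\lambda_t-1,\qquad v_itw_j=0\quad(i\neq j,~(i,j)\neq(1,2)).
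\end{equation}
Set $S:=S_0\cup S_0v_2\cup S_0v_3$ and let $t$ be $S$-small. By \eqref{eqjac}, the elements $t$, $v_2t$ and $v_3t$ are $S_0$-small, so \eqref{eqent} applies to each of them. Set $\mu:=\lambda_t-1$. Then $v_i\mu=v_i(v_3t)w_3=0$ for $i\neq3$, and $v_3\mu=v_3(v_2t)w_2=0$. Hence $\bar ge_1\mu=0$, and so $\mu=0$.

Thus $\bar g$ commutes with $te^{12}$. Comparing the entries at $(2,2)$ and $(1,1)$ gives $\bar g_{21}t=t\bar g_{21}=0$. The last assertion follows because elements of $\Rad(R)$ are $S$-small for every $S$.
\end{proof}

\subsection{Reduction to uniformly strongly prime rings}
\begin{definition}[see \cite{handelman-lawrence,beidar-wisbauer}]
A ring is \emph{uniformly strongly prime} if it has a finite subset $S$ such that $ySx\neq0$ whenever $x\neq0$ and $y\neq0$.
\end{definition}

The lower level may grow on passing to a factor ring. The next lemma controls this.

\begin{lemma}\label{lemann}
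Let $N$ be a normal subgroup of $G$ with $\low(N)=0$, and let $A,B$ be ideals with $AB=BA=0$. Then $\low(NG(A))B^2=0$.
\end{lemma}
\begin{proof}
Suppose that $x_{12}(c)\equiv y\bmod N$ with $y\in G(A)$, and let $b\in B^2$. By Lemma \ref{lemrel}(i), $x_{13}(cb)=[x_{12}(c),x_{23}(b)]\equiv[y,x_{23}(b)]=1$. Hence $cb=0$.
\end{proof}

\begin{theorem}\label{thmred}
Let $R$ be any ring, $n\geq3$, and $N$ a normal subgroup of $\St_n(R)$. The following are equivalent.
\begin{enumerate}[(i)]
\itemsep0pt
\item $\upp(N)^2\not\subseteq\low(N)$.
\item There is a prime ideal $\p$ such that $R/\p$ is uniformly strongly prime and the image of $N$ in $\St_n(R/\p)$ has zero lower level and nonzero upper level.
\end{enumerate}
\end{theorem}
\begin{proof}
If (ii) holds, then $\p$ contains $\low(N)$ but not $\upp(N)$, which gives (i). Assume (i).

{\bf Step 1} We reduce to the case that $R$ is semiprime, $\low(N)=0$ and $\upp(N)\neq0$. After factoring out $\low(N)$ we have $\low(N)=0$ and $I^2\neq0$, where $I:=\upp(N)$. Set $\rr:=\Rad(R)$. By Proposition \ref{propkey}, $I\rr=\rr I=0$. In particular $I\not\subseteq\rr$. The ideal $J:=\low(NG(\rr))$ lies in $I+\rr$, and $JI^2=0$ by Lemma \ref{lemann}. Hence $J^3\subseteq\rr$. As $R/\rr$ is semiprime, $J=\rr$. Passing to $R/\rr$ completes the reduction.

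{\bf Step 2} We find a finite set $S$ and an element $b\neq0$ such that, for all $x,y\in R$,
\begin{equation}\label{eqins}
ySx=0~\Rightarrow~xRyRb=0.
\end{equation}
Choose $g\in N$ with $a:=\bar g_{21}\neq0$, and let $S_1$ be the finite set given by Proposition \ref{propkey}. If $yS_1x=0$ and $t=xry$, then $(ts)^2=0$ for all $s\in S_1$, so $t$ is $S_1$-small. Therefore
\begin{equation}\label{eqzero}
yS_1x=0~\Rightarrow~axRy=0\text{ and }xRya=0.
\end{equation}
Since $R$ is semiprime, there is a $\rho\in R$ with $b:=a\rho a\neq0$. Set $S:=\{s\rho s'\mid s,s'\in S_1\}$ and suppose that $ySx=0$. For $s'\in S_1$ we have $yS_1(\rho s'x)=0$, so $a\rho s'xRy=0$ by \eqref{eqzero}. In other words, $(a\rho)S_1(xry)=0$ for all $r\in R$. A second application of \eqref{eqzero} gives $(xry)R(a\rho)a=0$. This proves \eqref{eqins}.

{\bf Step 3} We construct $\p$, imitating the usual construction of minimal primes in reduced rings. Recall that in a semiprime ring a product of ideals is zero if and only if their intersection is zero. By Zorn's lemma there is a maximal set $F\subseteq R$ such that $b\in F$ and all products $(f_1)\cdots(f_m)$ with $f_i\in F$ are nonzero. Let $\mathcal C$ be the set of these products, and set $\p:=R\setminus F$. By maximality,
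\[p\in\p~\Leftrightarrow~C\,(p)=0\text{ for some }C\in\mathcal C.\]
Since $\mathcal C$ is closed under products, $\p$ is an ideal. For the same reason, every finitely generated ideal $A\subseteq\p$ satisfies $CA=AC=0$ for some $C\in\mathcal C$.

Suppose that $x,y\in F$ and $ySx\subseteq\p$. As $S$ is finite, $CySx=0$ for some $C\in\mathcal C$. Applying \eqref{eqins} to $x$ and $cy$, for all $c\in C$, gives $(x)C(y)(b)=0$. This contradicts the choice of $F$. Hence $R/\p$ is uniformly strongly prime. In particular $\p$ is prime, so it contains no member of $\mathcal C$.

{\bf Step 4} Since $b\notin\p$, we have $a\notin\p$. So the image of $N$ has nonzero upper level. Let $c\in\low(NG(\p))$. Then $c\in\low(NG(A))$ for a finitely generated ideal $A\subseteq\p$. Choose $C\in\mathcal C$ with $CA=AC=0$. By Lemma \ref{lemann}, $cC^2=0$, and so $c\in\p$. Thus the image of $N$ has zero lower level.
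\end{proof}

\section{Normal subgroups over prime Goldie rings}
In this section $n\geq4$. Set $\tilde G:=G/Z$, and let $\tilde P_l$ be the image of $P_l$ in $\tilde G$. By Lemma \ref{lemlevi},
\begin{equation}\label{eqinj}
\text{an element of }\tilde P_l\text{ is determined by its matrix.}
\end{equation}
For a column $v$ set $v^\perp:=\{w\mid wv=0\}$. Call a row \emph{short} if it has at most two nonzero entries.

We lift the transvections $e+vw$ to $\tilde G$. For short rows the construction is that of W.\ van der Kallen \cite{vdkallen} (see also \cite{tulenbaev}). For other rows we can only lift sufficiently divisible multiples. This is similar in spirit to \cite{voronetsky}, where the denominators are central.

\begin{lemma}\label{lemshort}
For every column $v$ and every short $w\in v^\perp$ there is a unique $y(v,w)\in\tilde G$ which has matrix $e+vw$ and lies in $\tilde P_l$ for all $l\notin\supp(w)$.
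\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eqinj}. For existence we may assume $w\neq0$. Choose $p\neq q$ with $\supp(w)\subseteq\{p,q\}$, and set $v':=e_pv_p+e_qv_q$. Then $wv'=0$. For $k\notin\{p,q\}$ the element $c_k:=[x_{*k}(v'),x_{k*}(w)]$ has matrix $e+v'w$.

Let $l\notin\{p,q,k\}$. Then $c_k\in L_l$. By \eqref{eqlevi}, $c_k$ commutes with all $x_{kl}(r)$ and $x_{lk}(r)$, hence with $\omega:=x_{lk}(1)x_{kl}(-1)x_{lk}(1)$. On the other hand, $\omega\in L_p\cap L_q$, $\bar\omega e_k=e_l$ and $e_k^t\bar\omega^{-1}=e_l^t$, so \eqref{eqlevi} gives ${}^\omega c_k=c_l$. Thus $c:=c_k$ does not depend on $k$. As $n\geq4$, it follows that $c\in L_l$ for every $l\notin\{p,q\}$. Hence
\[y_{pq}:=c\prod_{k\notin\{p,q\}}x_{k*}(v_kw)\]
has matrix $e+vw$ and lies in $P_l$ for every $l\notin\{p,q\}$.

This settles the case $\supp(w)=\{p,q\}$. If $\supp(w)=\{p\}$, then $y_{pq}$ and $y_{pq'}$ lie in $P_l$ for $l\notin\{p,q,q'\}$. By \eqref{eqinj} they have the same image in $\tilde G$, and this image lies in $\tilde P_l$ for every $l\neq p$.
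\end{proof}

For the rest of the section, $R$ is a prime left Goldie ring and $V$ is a uniform left ideal. By Goldie's theorem \cite[(11.13)]{lam}, a left ideal is essential if and only if it contains a regular element. We say that a statement holds for \emph{almost all} $r$ if it holds for all $r$ in some essential left ideal. Finitely many such statements hold simultaneously for almost all $r$. If $c$ is regular and a statement holds for $rc$ for almost all $r$, then it holds for almost all $r$, because $Rc'c$ is essential for regular $c'$.

\begin{lemma}\label{lemdec}
Let $v\in V^n$ and $w\in v^\perp$.
\begin{enumerate}[(i)]
\itemsep0pt
\item If $v_p\neq0$, then there is a regular $c$ such that $cw=w^1+\dots+w^n$, where $w^j\in v^\perp$, $\supp(w^j)\subseteq\{p,j\}$, and $w^j=0$ for $j\notin\supp(w)\cup\{p\}$.
\item There is a regular $c$ such that $cw$ is a sum of short rows in $v^\perp$ whose supports lie in $\supp(w)$.
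\end{enumerate}
\end{lemma}
\begin{proof}
(i) The submodule $Rv_p$ is essential in $V$, so each left ideal $\{r\mid rw_jv_j\in Rv_p\}$ is essential. Choose a regular $c$ in all of them. For $j\neq p$ write $cw_jv_j=a_jv_p$, with $a_j=0$ if $w_j=0$, and set $w^j:=cw_je_j^t-a_je_p^t$. Set $w^p:=cw-\sum_{j\neq p}w^j$.

(ii) If $v_p\neq0$ for some $p\in\supp(w)$, use (i). Otherwise every $w_je_j^t$ lies in $v^\perp$.
\end{proof}

For each nonzero $v\in V^n$ fix an index $p$ with $v_p\neq0$. For $j\neq p$ let $D_j$ be the left module of rows in $v^\perp$ with support in $\{p,j\}$. Set $D_v:=\sum_{j\neq p}D_j$ and define
\[Y_v:D_v\to\tilde G,\qquad Y_v\Big(\sum_{j\neq p}w^j\Big):=\prod_{j\neq p}y(v,w^j)\qquad(w^j\in D_j).\]
This is a well-defined homomorphism. Indeed, $y(v,D_j)$ and $y(v,D_{j'})$ lie in $\tilde P_l$ for $l\notin\{p,j,j'\}$. So by \eqref{eqinj} the map $y(v,\cdot)$ is additive on each $D_j$, and the images commute. If $\sum w^j=0$, then all $w^j$ have support in $\{p\}$, and the product is trivial by \eqref{eqinj}.

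The matrix of $Y_v(w)$ is $e+vw$. By Lemma \ref{lemdec}(i), if $w\in v^\perp$, then $Y_v(rw)$ is defined for almost all $r$.

\begin{lemma}\label{lemgerm}
Let $0\neq v\in V^n$ and $w\in v^\perp$.
\begin{enumerate}[(i)]
\itemsep0pt
\item If $w_l=0$, then $Y_v(rw)\in\tilde P_l$ for almost all $r$.
\item If $g\in G$, then ${}^gY_v(rw)=Y_{\bar gv}(rw\bar g^{-1})$ for almost all $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lemdec}(ii) and additivity, we may assume that $w$ is short. Let $p$ be the index fixed for $v$, and choose $k\notin\supp(w)\cup\{p\}$. With $c$ as in Lemma \ref{lemdec}(i), we have $Y_v(rcw)\in\tilde P_k$ for all $r$. By \eqref{eqinj}, $Y_v(rcw)=y(v,rcw)$, and this element lies in $\tilde P_l$.

(ii) By induction on the length of $g$, it suffices to prove the assertion for $g=x_{ij}(a)$ and all $v,w$. As before we may then assume that $w$ is short. Choose $l\notin\supp(w)\cup\{j\}$. Then $g\in P_l$ and $w_l=(w\bar g^{-1})_l=0$. By (i), both sides lie in $\tilde P_l$ for almost all $r$. They have the same matrix, so they are equal.
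\end{proof}

\begin{proposition}\label{propgoldie}
Suppose that $n\geq4$ and that $R$ is a prime left or right Goldie ring. If $N$ is a normal subgroup of $\St_n(R)$ with $\low(N)=0$, then $\upp(N)=0$.
\end{proposition}
\begin{proof}
By symmetry we may assume that $R$ is left Goldie. Let $g\in N$ and $\sigma:=\bar g$. Since $R$ has finite uniform dimension, the left module $R^{n-1}$ does not embed in $R$. Hence there is a row $w\neq0$ with $w_1=(w\sigma^{-1})_1=0$.

Let $0\neq x\in V$ and $v:=e_1x$. Then $w\in v^\perp$. By Lemma \ref{lemgerm} there is a regular $c$ such that
\[[g,Y_v(rw)]=Y_{\sigma v}(rw\sigma^{-1})\,Y_v(rw)^{-1}\in\tilde P_1\qquad\text{for all }r\in Rc.\]
This commutator is the image of an element of $N\cap ZP_1$. By Lemma \ref{lemextr}(i) its matrix is $e$, that is, $\sigma vrw\sigma^{-1}=vrw$. The second row of this equation gives $\sigma_{21}xRcw=0$. Since $cw\neq0$ and $R$ is prime, $\sigma_{21}x=0$. Hence $\sigma_{21}RV=0$, and so $\sigma_{21}=0$.
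\end{proof}

\section{Normal subgroups over rings without paradoxical factors}
The next lemma is a variant of a dichotomy of Goodearl, Handelman and Lawrence for bounded strongly prime rings (cf.\ \cite{ghl,handelman-lawrence}).

\begin{lemma}\label{lemusp}
Let $R$ be uniformly strongly prime. Then $R$ is left Goldie, or $R\oplus R$ embeds in $R$ as a left module. The same holds on the right.
\end{lemma}
\begin{proof}
Let $S$ be as in the definition and $k:=|S|$. If $x$ has an essential left annihilator, then so does each $sx$ with $s\in S$. Hence $ySx=0$ for some $y\neq0$, and so $x=0$. Thus $R$ is left nonsingular. If it has finite left uniform dimension, then it is left Goldie by \cite[(11.13)]{lam}.

Otherwise $R$ contains a direct sum $A_1\oplus\dots\oplus A_{2k}$ of nonzero left ideals. Given nonzero left ideals $A$ and $A'$, choose $a\in A'$ with $Aa\neq0$. By nonsingularity, the kernel of the map $A\to A'$, $y\mapsto ya$, is not essential in $A$. So some nonzero submodule of $A$ embeds in $A'$. Repeating this, we find $x\neq0$ such that $Rx$ embeds in every $A_i$. The map $y\mapsto(ysx)_{s\in S}$ embeds $R$ in $(Rx)^k$. Hence $R\oplus R$ embeds in $(Rx)^{2k}$, which embeds in $R$.
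\end{proof}

\begin{theorem}\label{thmst}
Suppose that $n\geq4$ and that no uniformly strongly prime factor ring of $R$ is paradoxical. Then $\upp(N)^2\subseteq\low(N)$ for every normal subgroup $N$ of $\St_n(R)$.
\end{theorem}
\begin{proof}
Otherwise take $\p$ as in Theorem \ref{thmred}(ii). By Lemma \ref{lemusp}, $R/\p$ is left or right Goldie. This contradicts Proposition \ref{propgoldie}.
\end{proof}

The inclusions in Theorem \ref{thmmain} follow by applying Theorem \ref{thmst} and \eqref{equpper} to the preimage of $H$ in $\St_n(R)$.

\begin{corollary}\label{cormain}
Let $R$ and $n$ be as in Theorem \ref{thmst}.
\begin{enumerate}[(i)]
\itemsep0pt
\item Let $\sigma\in\E_n(R)$, $i\neq j$, $p\neq q$, $k\neq l$ and $a,b,c\in R$. Then $t_{kl}(a\sigma_{ij}b\sigma_{pq}c)$ is a finite product of $\E_n(R)$-conjugates of $\sigma^{\pm1}$.
\item The map $\mathfrak m\mapsto\E_n(R)\cap\C_n(R,\mathfrak m)$ is a bijection from the maximal ideals of $R$ to the maximal normal subgroups of $\E_n(R)$. Thus the simple quotients of $\E_n(R)$ are the groups $\E_n(R/\mathfrak m)$ modulo their centres.
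\item The inclusions of Theorem \ref{thmmain} hold for every subgroup $H$ of $\GL_n(R)$ such that $H$ and $\E_n(R)$ normalise each other.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Apply the inclusions to the normal closure of $\sigma$.

(ii) If $H\neq\E_n(R)$, then $I\neq R$, so $H\subseteq\C_n(R,\mathfrak m)$ for some $\mathfrak m$. The groups $\E_n(R)\cap\C_n(R,\mathfrak m)$ are proper and pairwise incomparable, since $t_{12}(a)\in\C_n(R,\mathfrak m)$ if and only if $a\in\mathfrak m$.

(iii) Let $I_0\subseteq I$ be the ideal attached to $H\cap\E_n(R)$, and let $\sigma\in H$. Then $[\sigma,\E_n(R)]\subseteq\C_n(R,I_0)$. Modulo $I_0$, the map $\varepsilon\mapsto[\sigma,\varepsilon]$ is therefore a homomorphism from a perfect group to an abelian group, so it is trivial. Hence $\sigma\in\C_n(R,I_0)$, and $I=I_0$.
\end{proof}

\section{Rings satisfying the hypothesis}
We now verify cases (i)--(iii) of Theorem \ref{thmmain}. In case (i) every prime factor ring has finite uniform dimension on at least one side, so it is not paradoxical. For PI rings this is Posner's theorem \cite[Chapter 13]{mcconnell-robson}. In case (ii) we use Jategaonkar's lemma \cite[(9.2)]{lam}: two elements of an algebra over a field which are right linearly independent over the algebra freely generate a free subalgebra. A free subalgebra of a factor algebra lifts to $R$, so no factor is paradoxical.

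Case (iii) follows from the next proposition. For group algebras over a field it is closely related to the work of L.\ Bartholdi on amenable modules \cite[Section 10.3]{bartholdi}; see also \cite{kropholler-lorensen}. We give a proof because we need all factor rings and more general coefficients.

\begin{proposition}
Let $\Gamma$ be an amenable group. Let $R$ be a factor ring of a crossed product $A*\Gamma$ with $A$ left Noetherian, or of a group ring $A[\Gamma]$ with $A$ commutative. Then $R\oplus R$ does not embed in $R$ as a left module.
\end{proposition}
\begin{proof}
Suppose that $a,b\in R$ are left linearly independent. In the second case they lie in the image of $A_0[\Gamma]$ for a finitely generated subring $A_0$, so it suffices to treat the first case.

Replace $A$ by its image in $R$. Then $R=\sum_{\gamma\in\Gamma}Au_\gamma$, where the $u_\gamma$ are units normalising $A$ and $Au_\gamma u_\delta=Au_{\gamma\delta}$. The reduced rank $\rho$ of finitely generated left $A$-modules takes nonnegative integer values, is additive on short exact sequences, and satisfies $\rho(A)>0$ \cite[Section 4.1]{mcconnell-robson}. For finite $X\subseteq\Gamma$ set
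\[R_X:=\sum_{\gamma\in X}Au_\gamma,\qquad f(X):=\rho(R_X).\]
The function $f$ is monotone, vanishes exactly on the empty set, and satisfies
\[f(X\gamma)=f(X),\qquad f(X\cup Y)+f(X\cap Y)\leq f(X)+f(Y).\]
Choose a finite $\Sigma$ with $a,b\in R_\Sigma$. Then $R_Xa\oplus R_Xb\subseteq R_{X\Sigma}$, so $f(X\Sigma)\geq2f(X)$.

For real $t\geq0$ set $h_t(X):=|X|-tf(X)$, and for finite $F\subseteq\Gamma$ set $\varphi_F(t):=\max_{X\subseteq F}h_t(X)$. Suppose that $X$ attains this maximum for $F$ and that $Y$ attains it for $F'\supseteq F$. Then
\[h_t(X\cup Y)\geq h_t(Y)+h_t(X)-h_t(X\cap Y)\geq h_t(Y),\]
so $X\cup Y$ attains it for $F'$. Hence there is a largest maximiser $X_t(F)$, and it is monotone in $F$. Also $X_t(F\gamma)=X_t(F)\gamma$. It follows that $X_t(F)\Sigma\subseteq X_t(F\Sigma)$, and so
\[f(X_t(F\Sigma))\geq2f(X_t(F)).\]

The function $\varphi_F$ is continuous and piecewise linear, with derivative $-f(X_t(F))$ outside a finite set. Moreover, $\varphi_F(0)=|F|$ and $\varphi_F(t)=0$ for $t\geq|F|$. Thus $\int_0^\infty f(X_t(F))\,dt=|F|$. Integrating the last inequality gives $|F\Sigma|\geq2|F|$ for all finite $F$. This contradicts F{\o}lner's criterion.
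\end{proof}

This completes the proof of Theorem \ref{thmmain}.

\section{The sandwich layers over Noetherian rings}
In this section $n\geq4$ and $R$ is left and right Noetherian. Let $\n$ be its prime radical, which is nilpotent. Set
\[\Lambda(R):=\{g\in G\mid\bar g\in\GL_n(R,\n)\}.\]
This is a normal subgroup of $G$ containing $\K_2(n,R)$.

\begin{lemma}\label{lemcent}
Let $W$ be the normal closure in $G$ of a finite set $F\subseteq\Lambda(R)$. Then there is an ideal $B\neq0$ such that $[W,G(B)]\subseteq Z$.
\end{lemma}
\begin{proof}
{\bf Case 1} Suppose that $\n\neq0$, and let $B$ be the last nonzero power of $\n$. Let $g\in\Lambda(R)$ and $b\in B$. Then $[g,x_{12}(b)]$ has matrix $e$. By Lemma \ref{lemtrack} it equals $u^-hu^+$ with $u^\pm\in U^\pm$ and $h\in T$. By triangularity all three factors have matrix $e$, so they lie in $Z$ by Lemma \ref{lemlevi} and the definition of $T$. Since $\Lambda(R)$ is normal, $[\Lambda(R),G(B)]\subseteq Z$.

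{\bf Case 2} Suppose that $R$ is prime, so that $F\subseteq\K_2(n,R)$. Let $V$ be a uniform left ideal. The ideal $A:=VR$ is generated as a right ideal by finitely many nonzero elements $a_1,\dots,a_m\in V$. Take $v=e_ia_k$ and $w=e_j^t$ with $i\neq j$. By Lemma \ref{lemgerm}(i) and \eqref{eqinj}, $Y_v(rw)$ is the image of $x_{ij}(a_kr)$ for almost all $r$. By Lemma \ref{lemgerm}(ii) it commutes with $F$ for almost all $r$.

There are only finitely many triples $i,j,k$. Hence there is a regular $c$ such that $F$ centralises every $x_{ij}(Ac)$ modulo $Z$. By symmetry there are an ideal $A'\neq0$ and a regular $c'$ such that the same holds for every $x_{ij}(c'A')$. By (R3) it holds for every $x_{ij}(B_0)$, where $B_0$ is the nonzero ideal $Acc'A'$. By Lemma \ref{lemrel}(ii), $F$ centralises the normal subgroup $G(B_0^2)$ modulo $Z$, and hence so does $W$.

{\bf Case 3} Suppose that $R$ is semiprime but not prime. Let $\p$ be a minimal prime and $C$ the intersection of the finitely many other minimal primes. Then $C\not\subseteq\p$ and $C\p=\p C=0$. Case 2 for $R/\p$ yields an ideal $B_1\not\subseteq\p$ with $[W,G(B_1),G]\subseteq G(\p)$.

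Set $B_2:=(B_1\cap C)^2$ and $M:=G(B_2)$. By Lemma \ref{lemrel}(i), $[G(\p),M]=1$, so $[W,M,M,M]=1$. The three subgroups lemma gives $[W,[M,M,M]]=1$. By (R3), $[M,M,M]$ contains $G(B_2^3)$. Finally, $B_2^3\neq0$ because $B_2\not\subseteq\p$.
\end{proof}

\begin{proposition}\label{propnil}
The normal closure $W$ in $G$ of a finite subset of $\Lambda(R)$ is nilpotent.
\end{proposition}
\begin{proof}
For every proper ideal $B$, the group $\Lambda(R)$ maps into $\Lambda(R/B)$. By Noetherian induction we may therefore assume that the image of $W$ in $G/G(B)$ is nilpotent for every $B\neq0$. Take $B$ from Lemma \ref{lemcent}. Some term of the lower central series of $W$ lies in $G(B)$. The next term lies in $Z$, and the one after that is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnoeth}]
The assertion on $\K_2(n,R)$ is immediate from Proposition \ref{propnil}. Let $I$ be a proper ideal; the case $I=R$ is trivial. The group $\E_n(R)/\E_n(R,I^2)$ is a quotient of $\St_n(R/I^2)$, and the image of $\Lambda(R/I^2)$ contains
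\[Q:=(\E_n(R)\cap\GL_n(R,I))/\E_n(R,I^2).\]
Hence every finite subset of $Q$ has a nilpotent normal closure in $\E_n(R)/\E_n(R,I^2)$. Since $\C_n(R,I)/\GL_n(R,I)$ is abelian, the second assertion follows.

Suppose that $\E_n(R)/H$ is nontrivial and has no nontrivial abelian normal subgroup. Take $I$ as in Theorem \ref{thmmain}. By the previous paragraph, $Q$ has trivial image in $\E_n(R)/H$. The image of $\E_n(R)\cap\C_n(R,I)$ is then abelian, hence trivial. So $H=\E_n(R)\cap\C_n(R,I)$. If $A$ is an ideal with $A^2\subseteq I$, then $\E_n(R,A)$ has abelian image in $\E_n(R)/H$, so $A\subseteq I$. Thus $I$ is semiprime.

Conversely, let $H=\E_n(R)\cap\C_n(R,I)$ with $I$ semiprime, and let $H'/H$ be an abelian normal subgroup. By Theorem \ref{thmmain}, $\E_n(R,A^2)\subseteq H'\subseteq\C_n(R,A)$ for some ideal $A$. By (R3), $t_{13}(A^4)\subseteq H$. Hence $A^4\subseteq I$, so $A\subseteq I$ and $H'=H$.
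\end{proof}

\section{Open problems}
\begin{question}
Can $I^2$ be replaced by $I$ in Theorem \ref{thmmain}?
\end{question}

Let $J$ be the largest ideal with $\E_n(R,J)\subseteq H$. Since $I^2\subseteq J\subseteq I$, the answer is positive whenever $I$ is idempotent or $J$ is semiprime. It is also positive whenever $\K_2(n,R/J)$ is central. To see this, work over $R/J$, where $I^2=0$, and let $N$ be the normal subgroup of the Steinberg group corresponding to $H$. By \eqref{equpper} and Gaussian elimination, every $g\in N$ equals $u^-hu^+$ with $u^\pm\in U^\pm$ and $\bar h$ diagonal. Conjugation by $h$ agrees modulo the centre with the diagonal automorphism defined by $\bar h$. As $G$ is perfect, the two automorphisms coincide. Thus $g\in\Omega$, and Lemma \ref{lemextr}(ii) applies.

\begin{question}
Is $\E_n(R)$ normal in $\GL_n(R)$ for the rings in Theorem \ref{thmmain}(i)--(iii)?
\end{question}

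By Corollary \ref{cormain}(iii), a positive answer would extend Theorem \ref{thmmain} for these rings to all subgroups of $\GL_n(R)$ normalised by $\E_n(R)$.

\begin{question}
Does Theorem \ref{thmmain} hold for $n=3$? For which rings can the number of conjugates in Corollary \ref{cormain}(i) be bounded independently of $\sigma$?
\end{question}

\end{document}
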